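# Generic Nonequilibrium Steady States Are Correlated at Almost Every Pair of Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the static hydrodynamical correlations of multi-component diffusive systems in Sewell's macrostatistical scheme. We prove that (a) for a generic transport law, *every* nonequilibrium steady state, in every region and every dimension, has a two-point function that is non-zero at *almost every* pair of points; and (b) for any law obeying Onsager's relations, the correlations are either of zero range or non-zero almost everywhere, according to an explicit local criterion. We also classify the laws that never produce long range correlations. The proofs rest on a strong unique continuation theorem for the two-point function and on jet transversality.

## 1. Introduction

Steady states that carry currents usually have correlations of macroscopic range. This has been proved for certain lattice gases [16] and is predicted for fluids by fluctuating hydrodynamics [5]. Sewell [13] gave a model-independent treatment for systems whose $n$ conserved densities obey a nonlinear diffusion equation. From hypotheses of regression, chaoticity and local equilibrium, he showed that the static two-point function $W(x,y)$ is not supported on the diagonal $x=y$ if a certain matrix field $\Phi$ is non-zero. In later work [14, 15] he derived Onsager's relations within the same scheme and found a second sufficient condition, the asymmetry of a matrix field $\Psi$.

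For $n=1$, Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim [2, 3] obtained an elliptic equation for the non-local part of $W$, allowing also for external fields and anisotropy. They observed that this part vanishes when its source does, and has a definite sign when its source has one.

These works leave three matters unsettled. First, genericity is inferred there from the special appearance of the conditions for short range. Those conditions involve the unknown steady profile, so every law might still have some uncorrelated nonequilibrium states. Secondly, the conclusion that $W$ is not supported on the diagonal does not say which points are correlated, or how far apart they can be. Thirdly, the multi-component laws without long range correlations are not identified.

In this note we obtain the following results.

(a) Generic transport laws have *no* nonequilibrium steady state with short range correlations. Indeed, in all their nonequilibrium steady states, $W(x,y)\neq0$ for almost every $(x,y)$. This holds for an open dense set of the laws that obey Onsager's relations, and for a residual set of all laws (Proposition 3).

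(b) For every law, a local condition on the profile is necessary and sufficient for short range (Proposition 1). If it fails, and the law obeys Onsager's relations or is analytic, then $W$ has no zero of infinite order off the diagonal (Proposition 2).

(c) The laws that never produce long range correlations form a finite-parameter family. Under Onsager's relations, they are those whose mobility matrix can be brought to the form ${\rm diag}(e^{\kappa_1\theta_1},\dots,e^{\kappa_n\theta_n})$, where the $\theta_j$ are the variables conjugate to the densities. Any law that nowhere belongs to this family has long range correlations for generic reservoirs (Proposition 4).

We take the Onsager–Machlup process of [13] as our starting point, and do not address its derivation from microscopic dynamics.

## 2. The Model

*Transport Laws.* Let $U\subset\mathbf R^n$ be an open convex single phase region, on which the entropy density $s$ is smooth and has negative definite Hessian. We put $J=-(s'')^{-1}$ and $\theta=-s'(q)$. Then $q\mapsto\theta$ is a diffeomorphism of $U$ onto an open set $\Theta$, and $\partial q/\partial\theta=J$. The hydrodynamical equation is

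$$\frac{\partial q}{\partial t}=\nabla\cdot(K\nabla q)=\nabla\cdot(\Gamma\nabla\theta),\qquad \Gamma:=KJ. \tag{1}$$

A *transport law* is a smooth $n$-by-$n$ matrix function $K$ on $U$ for which the symmetric part $\Gamma_{\rm sym}$ of the mobility $\Gamma$ is positive definite. This is the non-degeneracy of the current noise. We call the law *reciprocal* if $\Gamma$ is symmetric, i.e. if Onsager's relations hold. We regard $\Gamma$ as a function of $\theta$, write $\partial_k=\partial/\partial\theta_k$, and sum over repeated indices.

*Steady States.* Let $\Omega\subset\mathbf R^d$ be bounded, open and connected. A *steady state* is a stationary solution $q\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ of Eq. (1) with $q(\overline\Omega)\subset U$. It is a *nonequilibrium* state if $q$ is not constant. The linearisation of Eq. (1) about it has the generator

$$\mathcal L\chi=\nabla\cdot\bigl(K\nabla\chi+[K'\chi]\nabla q\bigr). \tag{2}$$

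On linearising in the variable $\theta$ instead, we see that $\mathcal LJ=A$, where

$$A\phi=\nabla\cdot(\Gamma\nabla\phi+B\phi),\qquad B_{jk}=(\partial_k\Gamma_{jl})\nabla\theta_l . \tag{3}$$

Thus $B$ is an $n$-by-$n$ matrix of vector fields. Transposition will always refer to the indices $j,k$.

The operator $A:H^1_0\to H^{-1}$ satisfies Gårding's inequality. Hence $\mathcal L$, with Dirichlet conditions, has compact resolvent and generates an analytic semigroup $T_t$ on $L^2(\Omega)^n$. Following [13], we call the state *dissipative* if $T_t\to0$ strongly as $t\to\infty$. Equivalently, $\mathcal L$ has no eigenvalue with non-negative real part, and then $\|T_t\|$ decays exponentially.

*The Two-Point Function.* By [13, Eqs. (17), (29)], the fluctuation field obeys the Langevin equation $\dot\xi_t=\mathcal L\xi_t+b_t$. The noise, smeared with test functions $f$ and $g$, has covariance $2(\nabla f,\Gamma_{\rm sym}\nabla g)\delta(t-t')$, where $(\cdot,\cdot)$ is the $L^2$ product. The static two-point function of a dissipative state is therefore

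$$W(f,g)=2\int_0^\infty(\nabla f_t,\Gamma_{\rm sym}\nabla g_t)\,dt,\qquad f_t=T_t^*f,\quad g_t=T_t^*g. \tag{4}$$

We take this formula as the definition of $W$. It gives $W(\mathcal L^*f,g)+W(f,\mathcal L^*g)=-2(\nabla f,\Gamma_{\rm sym}\nabla g)$. Thus the kernel of $W$ satisfies Eq. (34) of [13], together with a symmetry condition:

$$\mathcal MW=2\nabla\cdot\bigl(\Gamma_{\rm sym}\nabla\delta(x-y)\bigr),\qquad W(y,x)=W(x,y)^T. \tag{5}$$

Here $\mathcal M=\mathcal L_x+\mathcal L_y$, where $\mathcal L_x$ acts on $x$ and the first matrix index, and $\mathcal L_y$ on $y$ and the second.

Most of our arguments use only Eq. (5). We therefore define a *local solution*, on a connected open set $\Lambda\subset\mathbf R^d$, to be a smooth stationary solution $q$ of Eq. (1) together with any distribution $W$ on $\Lambda\times\Lambda$ satisfying Eq. (5). Every dissipative steady state provides one. As in [13], the correlations are of *short range* if $W$ is supported on the diagonal, and of *long range* otherwise.

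*Ellipticity.* The matrix $K$ is similar to $J^{-1/2}\Gamma J^{-1/2}$, so its eigenvalues have positive real parts. Consequently the map
$$X\mapsto|p|^2K(q(x))X+|p'|^2XK(q(y))^T$$
is invertible for $(p,p')\ne0$, which means that $\mathcal M$ is elliptic.

We shall use the following standard facts about elliptic systems [12, Ch. 6]. Distributional solutions of $\mathcal MF=0$ are smooth, and are analytic if the coefficients are. Each $C^k$ norm of $F$ on a compact set is bounded by a constant times any Sobolev norm of $F$ on a neighbourhood, locally uniformly in the coefficients. For concentric balls within a fixed compact set, and $0<h\le1$,

$$\|F\|_{H^2(\mathbb B_r)}\le Ch^{-2}\|F\|_{L^2(\mathbb B_{r+h})}. \tag{6}$$

In particular, $W$ is a smooth function off the diagonal.

## 3. The Criterion for Short Range Correlations

**Proposition 1.** *(a) If a local solution has short range correlations, then $W=J\,\delta(x-y)$ and*

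$$B=B^T,\qquad \nabla\cdot B=0. \tag{7}$$

*(b) Conversely, a steady state that satisfies Eq. (7) is dissipative, and its two-point function is $J\,\delta(x-y)$.*

**Comments.** (1) The fields of [13] are $\Psi=B-\nabla\Gamma$ and $\Phi=\nabla\cdot B_{\rm sym}$. For reciprocal laws, and assuming static local equilibrium, part (a) is Sewell's result (see the proof of [15, Prop. 4.1]). For $n=1$, the criterion is that of [2, 3]. We need the general form as a preliminary to our main results.

(2) The condition $\Phi\ne0$ of [13] is not necessary for long range. Take $d=1$, $n=2$, $J=\mathbf 1$, $\Gamma={\rm diag}(e^{\theta_2},1)$ and $\theta(x)=(x,0)$. The only non-zero entry of $B$ is $B_{12}=1$, so $\Phi=0$ although Eq. (7) fails. The state is dissipative because $\mathcal L$ is triangular.

**Proof of Proposition 1.** (a) The distribution $\mathcal M(J\delta)$ is the kernel of the operator

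$$A+A^*=2\nabla\cdot\Gamma_{\rm sym}\nabla+(B-B^T)\cdot\nabla+(\nabla\cdot B). \tag{8}$$

Put $R=W-J\delta$. By Eqs. (5) and (8), $-\mathcal MR$ is the kernel of $(B-B^T)\cdot\nabla+(\nabla\cdot B)$. It therefore contains at most first derivatives of $\delta(x-y)$.

If $R$ is supported on the diagonal, then locally it has a unique representation $\sum_{|\alpha|\le m}r_\alpha(x)\partial^\alpha\delta(x-y)$ with distributional coefficients [8, Theorem 2.3.5]. The terms of order $m+2$ in $\mathcal MR$ are
$$\sum_{|\alpha|=m}(Kr_\alpha+r_\alpha K^T)\,\Delta\partial^\alpha\delta(x-y).$$
These must vanish. Since $X\mapsto KX+XK^T$ is invertible, $r_\alpha=0$ for $|\alpha|=m$. By descending induction $R=0$, and Eq. (7) follows.

(b) For $t>0$ we have $f_t\in H^1_0$ and $J\dot f_t=A^*f_t$. Hence, in any steady state,

$$\frac d{dt}(f_t,Jg_t)=-2(\nabla f_t,\Gamma_{\rm sym}\nabla g_t)-(\nabla f_t,Bg_t)-(\nabla g_t,Bf_t). \tag{9}$$

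Under Eq. (7), $(\nabla f,Bg)+(\nabla g,Bf)=\int\nabla\cdot(f_jB_{jk}g_k)=0$ for test functions, and so for all $f,g\in H^1_0$. Eq. (9) with $g=f$ and Poincaré's inequality then show that $f_t$ decays exponentially. Integration of Eq. (9) over $t$ gives $W(f,g)=(f,Jg)$. ∎

## 4. The Extent of the Correlations: an All-or-Nothing Law

We call a smooth function *flat* at a point if it vanishes there with all its derivatives.

**Proposition 2.** *Suppose that $K$ is reciprocal, or that $K$ is real analytic, or that $d=1$. If a local solution has long range correlations, then $W$ is flat at no point off the diagonal. Its zeros there lie in a countable union of smooth hypersurfaces. In particular, the matrix $W(x,y)$ is non-zero for almost every $(x,y)$.*

**Comments.** (1) Thus the failure of Eq. (7) at a single point forces correlations between any two open subregions, however small and however distant from that point.

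(2) "Almost every" cannot be replaced by "every". Take $n=d=1$, $\Omega=(-\frac12,\frac12)$, $U=(-1,1)$, $K=1$, $J(q)=1+q^3$ and $q(x)=x$. Then $\nabla\cdot B=6x$, so the range is long. By Eq. (9),
$$W(f,g)-(f,Jg)=\int_0^\infty(f_t,6x\,g_t)\,dt.$$
Hence $W(-x,-y)=-W(x,y)$ off the diagonal. By symmetry, $W(x,-x)=0$ for all $x\neq0$.

(3) The principal part of $\mathcal M$ is not scalar, and the eigenvalues of $K$ may cross. The classical unique continuation theorem [1] therefore does not apply. We exploit instead the commutativity of $\mathcal L_x$ and $\mathcal L_y$, through the following Lemma. Its proof adapts Almgren's frequency function, in the form used by Garofalo and Lin [6], to a system and to cusped neighbourhoods of a line segment. Uniqueness from flatness along a segment was proved for scalar wave equations by Lebeau [10].

**Lemma.** *Suppose that $K$ is reciprocal or that $d=1$. Let $u$ be a smooth $\mathbf R^n$-valued function on a ball $\mathbb B$ with closure in $\Lambda$, such that*

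$$\sup_{\mathbb B}|\partial^\alpha\mathcal L^ku|\le C_\alpha C^k(2k)!\qquad\text{for all }\alpha\text{ and }k. \tag{10}$$

*If $u$ is flat at one point of $\mathbb B$, then $u=0$ on $\mathbb B$.*

**Proof of Lemma.** The set of flat points is closed. It therefore suffices to show that $u$ vanishes near any flat point, which we take to be the origin. Every $\mathcal L^ku$ is flat there.

If $d=1$ and $f(0)=f'(0)=0$, variation of constants gives
$$|f(x)|\le c\,\Bigl|\int_0^x|x-y|\,|\mathcal Lf(y)|\,dy\Bigr|.$$
Iterating this and using Eq. (10), we get $|u(x)|\le C_0(cCx^2)^k$ for all $k$. Hence $u=0$ near the origin. We assume from now on that $K$ is reciprocal.

*Step 1: an auxiliary variable.* Choose $\epsilon>0$ with $4\epsilon^2C<1$, and put
$$v(z,x)=J^{-1/2}\sum_{k\ge0}\frac{(-1)^k(\epsilon z)^{2k}}{(2k)!}\,\mathcal L^ku(x).$$
By Eq. (10), the series converges with all derivatives for $|z|\le2$, and $v$ is flat at every point with $x=0$. Further, $J^{1/2}v$ is annihilated by $\epsilon^{-2}\partial_z^2+\mathcal L$. Hence

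$$\Delta v+Vv_{zz}=O(|v|+|\nabla v|),\qquad V(x)=\epsilon^{-2}J^{1/2}\Gamma^{-1}J^{1/2}, \tag{11}$$

where $\Delta$ and $\nabla$ act on $x$. The matrix $V$ is smooth, symmetric and positive definite. We may adjoin components of $x$ on which nothing depends, and so assume that $\gamma:=(d-2)/2\ge1$.

*Step 2: coordinates.* Introduce $\tau,\sigma\in\mathbf R$ and $\omega\in S^{d-1}$ by
$$z=\tanh\sigma,\qquad x=e^\tau(1-z^2)\,\omega .$$
We work in a region $\tau\le\tau_0$, with $\tau_0$ large and negative. Put
$$w=e^{\gamma\tau}v,\qquad [w]=|w|+|w_\tau|+|\nabla_\omega w|+e^\tau|w_\sigma|.$$
By flatness, $w$ and each of its derivatives is $O(e^{k(\tau-|\sigma|)})$ for every $k$. This justifies all the integrations by parts below.

With $Y=(1-z^2)\partial_z=\partial_\sigma+2z\partial_\tau$, we have
$$|x|^2\Delta=\partial_\tau^2+2\gamma\partial_\tau+\Delta_\omega,\qquad |x|^2\partial_z^2=e^{2\tau}(Y^2+2zY).$$
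Eq. (11) therefore becomes
$$w_{\tau\tau}+\Delta_\omega w-\gamma^2w+e^{2\tau}V(w_{\sigma\sigma}+4zw_{\sigma\tau}+4z^2w_{\tau\tau})=O(e^\tau[w]).$$
Define
$$P=(\mathbf 1+4z^2e^{2\tau}V)^{-1},\quad Z=2ze^{2\tau}PV,\quad Q=P^2V,\quad D=\partial_\tau+Z\partial_\sigma .$$
At each point, $P$, $Q$ and $Z$ are symmetric and *commute*. The matrices $P$ and $Q$ are bounded and uniformly positive, and their first derivatives in $(\tau,\sigma,\omega)$ are $O(e^\tau)$. The matrix $Z$ and its first derivatives are $O(e^{2\tau})$. Multiplying the equation for $w$ by $P$, and using $e^{2\tau}PV-Z^2=e^{2\tau}Q$, we obtain

$$D^2w+P\Delta_\omega w+e^{2\tau}Qw_{\sigma\sigma}-\gamma^2w=O(e^\tau[w]). \tag{12}$$

*Step 3: three inequalities.* Let $\int$ denote integration over $(\sigma,\omega)$ at fixed $\tau$, and let a prime denote $d/d\tau$. Put
$$\mathfrak a(f,g)=\int\bigl(\nabla_\omega f\cdot P\nabla_\omega g+e^{2\tau}f_\sigma\cdot Qg_\sigma+\gamma^2f\cdot g\bigr),$$
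$$H=\int|w|^2,\quad I=\int w\cdot Dw,\quad a=\mathfrak a(w,w),\quad b=\int|Dw|^2,\quad\mathcal E=a+b.$$
Then $H\le\mathcal E$ and $\int[w]^2=O(\mathcal E)$. For $f,g\in\{w,Dw\}$, the symmetry of $Z$ gives

$$\Bigl(\int f\cdot g\Bigr)'=\int\bigl(Df\cdot g+f\cdot Dg+f\cdot Z_\sigma g\bigr), \tag{13}$$

while Eq. (12) and integration by parts give

$$\int f\cdot D^2w=\mathfrak a(f,w)+O\Bigl(e^\tau\mathcal E^{1/2}\bigl({\textstyle\int}|f|^2\bigr)^{1/2}\Bigr). \tag{14}$$

We claim that, for some constant $c$,

$$|H'-2I|\le ce^\tau H,\qquad |I'-\mathcal E|\le ce^\tau(H\mathcal E)^{1/2},\qquad (b-a)'\le ce^\tau\mathcal E. \tag{15}$$

The first two inequalities follow directly from Eqs. (13) and (14). For the third, these equations give
$$b'=2\mathfrak a(w_\tau,w)+2\mathfrak a(Zw_\sigma,w)+O(e^\tau\mathcal E).$$
On differentiating $a$, we find that
$$2\mathfrak a(w_\tau,w)=a'-2e^{2\tau}\int w_\sigma\cdot Qw_\sigma+O(e^\tau\mathcal E)\le a'+O(e^\tau\mathcal E).$$
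In $2\mathfrak a(Zw_\sigma,w)$, the terms where a derivative falls on $Z$ are $O(e^\tau\mathcal E)$. The others have the form $2\int h_\sigma\cdot Mh$, where $(h,M)$ is one of
$$(\nabla_\omega w,\ ZP),\qquad(e^\tau w_\sigma,\ ZQ),\qquad(\gamma w,\ Z).$$
Each $M$ is symmetric, by commutativity. Each such term therefore equals $-\int h\cdot M_\sigma h=O(e^\tau\mathcal E)$. This proves Eq. (15).

*Step 4: the frequency.* Decrease $\tau_0$ so that $ce^{\tau_0}\le\frac12$. Then $I'\ge\mathcal E/2$, and so $\int_{-\infty}^\tau\mathcal E\,d\tau\le2I$. The third inequality of Eq. (15) now gives $b-a\le2ce^\tau I$.

Wherever $H>0$, put $N=I/H\ge0$. Since $\mathcal E=2b-(b-a)$ and $b\ge I^2/H$, we have
$$X:=\mathcal E/H-2N^2+2ce^\tau N\ge0.$$
Further, $(\mathcal E/H)^{1/2}\le(X+2N^2)^{1/2}\le1+X+2N$. Hence, by Eq. (15),
$$N'=\frac{I'}H-N\frac{H'}H\ \ge\ X-3ce^\tau N-ce^\tau(1+X+2N)\ \ge\ -5ce^\tau(1+N).$$
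Thus $\log(1+N)+5ce^\tau$ is non-decreasing on any interval where $H>0$.

Suppose that $H(\tau_1)>0$ for some $\tau_1\le\tau_0$, and let $(\tau_*,\tau_1]$ be the maximal interval of this form on which $H>0$. Then $N$ is bounded there, so $H'\le c'H$ for some constant $c'$. Therefore
$$H(\tau)\ge H(\tau_1)e^{c'(\tau-\tau_1)}\qquad(\tau_*<\tau\le\tau_1).$$
This forces $\tau_*=-\infty$, and then contradicts the flatness of $v$. Hence $w=0$ for $\tau\le\tau_0$. On putting $\sigma=0$, we conclude that $u(x)=0$ for $|x|\le e^{\tau_0}$. ∎

**Proof of Proposition 2.** Suppose that $W$ is flat at $(x_0,y_0)$, where $x_0\ne y_0$. We first show that $W$ vanishes near this point.

If $K$ is analytic, then so is $q$, being a smooth solution of an analytic elliptic system [12, Ch. 6]. By Eq. (2), $\mathcal M$ then has analytic coefficients. So $W$ is analytic off the diagonal, and the assertion follows.

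In the other two cases, take a closed ball of radius $3r\le1$ about $(x_0,y_0)$ that lies in $\Lambda\times\Lambda$ and misses the diagonal. Since $\mathcal L_x$ commutes with $\mathcal M$, every $\mathcal L_x^kW$ is annihilated by $\mathcal M$ there. Applying Eq. (6) $k$ times, with $h=r/k$, we get
$$\|\mathcal L_x^kW\|_{L^2(\mathbb B_{2r})}\le(C_1k^2)^k\|W\|_{L^2(\mathbb B_{3r})}.$$
As $k^{2k}\le e^{2k}(2k)!$, one more interior estimate gives
$$|\partial_x^\alpha\partial_y^\beta\mathcal L_x^kW|\le C_{\alpha\beta}C^k(2k)!$$
on a fixed product $\mathbb B\times\mathbb B'$ of balls about $x_0$ and $y_0$. The same bound holds for $\mathcal L_y^kW=(-\mathcal L_x)^kW$.

For each $\beta$, the Lemma applies to the columns of $x\mapsto\partial_y^\beta W(x,y_0)$, which therefore vanish on $\mathbb B$. Thus, for each $x\in\mathbb B$, the rows of $y\mapsto W(x,y)$ are flat at $y_0$. By the Lemma again, $W=0$ on $\mathbb B\times\mathbb B'$.

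The flat points consequently form an open and closed subset of the complement of the diagonal. This complement is connected if $d\ge2$. If $d=1$, its two components are exchanged by the symmetry in Eq. (5). Hence the existence of one flat point implies short range.

Finally, at a zero of finite order $m$, some derivative of order $m-1$ of an entry of $W$ vanishes with non-zero gradient. The zeros therefore lie in countably many smooth hypersurfaces. ∎

## 5. Generic Transport Laws

We fix the entropy $s$, and denote by $\mathcal K$ the set of all transport laws and by $\mathcal K_r$ the set of reciprocal ones. We give both the Whitney $C^\infty$ topology, in which they are Baire spaces [7, Ch. II]. It makes no difference to this topology whether a law is described by $K(q)$ or by $\Gamma(\theta)$. The following Proposition is our main result.

**Proposition 3.** *There are open dense sets $\mathcal O_r\subset\mathcal K_r$ and $\mathcal O\subset\mathcal K$, and a residual subset $\mathcal G$ of $\mathcal K$, such that the following statements hold for every $d$ and every local solution with non-constant $q$.*

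*(a) If $K\in\mathcal O_r$ or $K\in\mathcal O$, the correlations are of long range.*

*(b) If $K\in\mathcal O_r$ or $K\in\mathcal G$, then $W$ is flat at no point off the diagonal, and $W(x,y)\ne0$ for almost every $(x,y)$.*

*In particular, they hold for every dissipative nonequilibrium steady state in every region $\Omega$.*

**Comments.** (1) The generic sets do not depend on the dimension, the region or the reservoirs, and the state may be arbitrarily far from equilibrium.

(2) For a generic law, a steady state is thus an equilibrium state if and only if the fluctuations in *some* pair of disjoint, non-empty open subregions are uncorrelated.

(3) Some laws must be excluded, as Section 6 shows.

**Proof of Proposition 3.** *Step 1: elimination of the profile.* For a symmetric matrix $G$, define the $n$-by-$n$ matrix

$$S[G]_{jk}=\bigl(\partial_k\partial_m\Gamma-(\partial_k\Gamma)\Gamma^{-1}\partial_m\Gamma\bigr)_{jl}\,G_{lm}. \tag{16}$$

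Take $G_{lm}=\nabla\theta_l\cdot\nabla\theta_m$. Then stationarity reads $\Gamma_{jl}\Delta\theta_l+(\partial_m\Gamma_{jl})G_{lm}=0$. Using this to eliminate $\Delta\theta$ from the divergence of $B$, we find that

$$\nabla\cdot B=S[G]. \tag{17}$$

Suppose that $q$ is not constant and that the range is short. Choose a parametrised line in $\mathbf R^d$ along which, at some point of $\Lambda$, the derivative of $\theta$ is a unit vector $e$. Near that point ${\rm tr}\,G>0$, and $S[G/{\rm tr}\,G]=0$ by Proposition 1. Differentiating along the line, we obtain a point of $\Theta$ at which

$$S[G^0]=0,\qquad(\partial_eS)[G^0]+S[G^1]=0. \tag{18}$$

Here $\partial_e=e_k\partial_k$, and $G^0,G^1$ are symmetric matrices with ${\rm tr}\,G^0=1$ and ${\rm tr}\,G^1=0$.

These are $2n^2$ rational equations for the 3-jet of $\Gamma$ at that point. The parameters $(e,G^0,G^1)$ range over a manifold of dimension
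$$(n-1)+n(n+1)-2=n^2+2n-3.$$
Neither $d$ nor the profile appears in them.

*Step 2: independence of the equations.* Fix the parameters, and put $({\rm div}_0\Gamma)_j=G^0_{lm}\partial_m\Gamma_{jl}$. The first left hand side in Eq. (18) is $\partial_k({\rm div}_0\Gamma)_j$ plus a function of the 1-jet. The second is $\partial_e\partial_k({\rm div}_0\Gamma)_j$ plus a function of the 2-jet.

We claim that ${\rm div}_0$ maps the homogeneous polynomials $\Pi$ of degree $p+1$ with *symmetric* matrix values onto the homogeneous polynomials $f$ of degree $p$ with vector values. After an orthogonal change of basis, $G^0={\rm diag}(g_1,\dots,g_n)$ with $g_1\ne0$. Let $\Pi$ vanish outside its first row and column. The equation ${\rm div}_0\Pi=f$ then reads
$$g_1\partial_1\Pi_{j1}=f_j\quad(j\ge2),\qquad g_1\partial_1\Pi_{11}=f_1-\sum_{l\ge2}g_l\partial_l\Pi_{l1},$$
and is solved by successive integrations in $\theta_1$. This proves the claim.

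Also, $\partial_e$ maps quadratic forms onto linear forms. Hence the differential of Eq. (18) with respect to the second and third derivatives of $\Gamma$ is block triangular, with surjective diagonal blocks. It has rank $2n^2$, whether or not $\Gamma$ is required to be symmetric.

*Step 3: transversality.* In either class of laws, the solutions of Eq. (18) thus form a semi-algebraic submanifold of codimension $2n^2$ in the product of the space of 3-jets with the space of parameters. Let $\Sigma$ be the closure of its projection to the space of 3-jets. Projection and closure preserve semi-algebraicity and do not raise dimension [4, Ch. 2]. Therefore $\Sigma$ is a finite union of submanifolds, each of codimension at least
$$2n^2-(n^2+2n-3)=n+1+(n-1)(n-2)>n.$$

By Thom's theorem [7, Ch. II, §4], the laws whose 3-jet maps are transverse to all these submanifolds are dense. Since $\dim\Theta=n$, transversality means that the 3-jets avoid $\Sigma$. This is an open condition, because $\Sigma$ is closed.

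We define $\mathcal O$ and $\mathcal O_r$ by this condition. Step 1 then gives (a), and Proposition 2 gives (b) for $\mathcal O_r$.

*Step 4: non-reciprocal laws.* Let $(U_m)$ be an exhaustion of $U$ by compact sets. Let $\Lambda\subset\mathbf R^d$ be a connected finite union of open balls with rational centres and radii. Define $\mathcal F(\Lambda,m)$ to be the set of $K\in\mathcal K$ that admit a local solution on $\Lambda$ with the following properties.

(i) $q(\Lambda)\subset U_m$, and $|\nabla q|+|\nabla^2q|\le m$ on $\Lambda$.

(ii) $\|W\|_{H^{-m}(\Lambda\times\Lambda)}\le m$.

(iii) There are points $x_0,x_1,x_2\in\Lambda$, at distance at least $1/m$ from $\partial\Lambda$, such that $|\nabla q(x_0)|\ge1/m$, $|x_1-x_2|\ge1/m$, and $W$ is flat at $(x_1,x_2)$.

Any law having a non-constant local solution with a flat point off the diagonal belongs, by restriction, to one of these countably many sets. It remains to show that each of them is closed and nowhere dense.

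Let $K_i\in\mathcal F(\Lambda,m)$ converge to $K\in\mathcal K$ in $C^\infty_{\rm loc}$, and let $(q_i,W_i)$ be corresponding local solutions. Stationarity expresses $\Delta q_i$ as a smooth function of $q_i$ and $\nabla q_i$. So (i) and the interior Schauder estimates bound the $q_i$ in $C^\infty_{\rm loc}$. Along a subsequence, $q_i$ converges in $C^\infty_{\rm loc}$, $W_i$ converges weakly in $H^{-m}$, and the points in (iii) converge. The limit is a local solution for $K$.

By the interior estimates of Section 2, $W_i$ also converges in $C^\infty_{\rm loc}$ off the diagonal. Hence (i)–(iii) pass to the limit. Thus $\mathcal F(\Lambda,m)$ is closed in the metrisable topology $C^\infty_{\rm loc}$, and therefore in the finer Whitney topology.

By (a) and Proposition 2, $\mathcal F(\Lambda,m)$ contains no analytic member of $\mathcal O$. Analytic functions on $U$ are dense in the Whitney topology [17], and $\mathcal O$ is open and dense. So $\mathcal F(\Lambda,m)$ is nowhere dense.

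We take $\mathcal G$ to be the complement of the union of these sets. The absence of flat points implies that $W\neq0$ almost everywhere, as at the end of Section 4. ∎

## 6. Exceptional Laws and Generic Reservoirs

We now fix the law and vary the reservoirs. We call the law *exceptional* on an open ball $\Theta_0\subset\Theta$ if there are a smooth map $u:\Theta_0\to\mathbf R^n$ and constants $a_{jl}$, $c^m_{jl}$ such that

$$\Gamma_{jl}=\partial_ju_l,\qquad(\Gamma_{\rm sym})_{jl}=a_{jl}+c^m_{jl}u_m. \tag{19}$$

Let $\Omega$ have smooth boundary. We denote by $\mathcal N$ the set of dissipative steady states that are smooth on $\overline\Omega$, with the topology of $C^\infty(\overline\Omega)$. We shall see that these states are locally parametrised by their boundary values, i.e. by the reservoirs.

**Proposition 4.** *(a) All states in $\mathcal N$ with $\theta(\overline\Omega)\subset\Theta_0$ have short range correlations if and only if the law is exceptional on $\Theta_0$.*

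*(b) The states with long range correlations form an open subset of $\mathcal N$. This subset is dense if and only if the law is exceptional on no ball.*

*(c) A law that is exceptional on $\Theta_0$ is determined there by the values of $\Gamma$ and its first derivatives at one point. A reciprocal law is exceptional on $\Theta_0$ if and only if*

$$\Gamma(\theta)=\sum_{i=1}^n\exp(\kappa_i\,e_i\cdot\theta)\;e_i\otimes e_i\qquad(\theta\in\Theta_0) \tag{20}$$

*for some basis $e_1,\dots,e_n$ of $\mathbf R^n$ and some real numbers $\kappa_1,\dots,\kappa_n$.*

**Comments.** (1) For $n=1$, Eq. (20) gives the mobilities of the zero range ($\kappa\neq0$) and Ginzburg–Landau ($\kappa=0$) models, in agreement with the criterion of [2]. Under reciprocity, the only exceptional mobilities for any $n$ are thus direct sums of these. The entropy is unrestricted and may still couple the components.

(2) The reciprocal case of (c) is a local counterpart of Letac's classification [11] of exponential families with affine variance function.

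**Proof of Proposition 4.** *Step 1: a differential form of Eq. (19).* We show that the law is exceptional on $\Theta_0$ if and only if

$$\partial_k\Gamma_{jl}=\partial_j\Gamma_{kl},\qquad S[G]=0\ \text{ for all symmetric }G, \tag{21}$$

throughout $\Theta_0$. By Poincaré's lemma, the first condition means that $\Gamma_{jl}=\partial_ju_l$ for some $u$. Assume this. Since $\Gamma_{\rm sym}>0$, the map $u$ is strictly monotone, and so is a diffeomorphism onto a connected open set.

Fix $G$ and put $h=\Gamma_{ml}G_{lm}={\rm tr}(\Gamma_{\rm sym}G)$. Then $(\partial_m\Gamma_{jl})G_{lm}=\partial_jh$, so that
$$S[G]_{jk}=\partial_j\partial_kh-(\partial_j\partial_ku_a)(\Gamma^{-1})_{ab}\partial_bh.$$
Write $h=\tilde h\circ u$. The chain rule gives $(\Gamma^{-1})_{ab}\partial_bh=\partial\tilde h/\partial u_a$, and then $S[G]=\Gamma\tilde h''\Gamma^T$. Thus $S$ vanishes if and only if $\Gamma_{\rm sym}$ is an affine function of $u$, as required.

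*Step 2: variation of the reservoirs.* Fix a state in $\mathcal N$ and $0<\alpha<1$. The map $\phi\mapsto(A\phi,\phi|_{\partial\Omega})$ is injective on $C^{2,\alpha}(\overline\Omega)$, by dissipativity. Since $\Gamma^{-1}A$ is the Laplacian plus terms of lower order, this map is an isomorphism onto $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$. By the implicit function theorem and Schauder regularity, nearby smooth boundary values determine nearby smooth steady states.

These states are again dissipative. Indeed, Gårding's inequality confines any eigenvalues with non-negative real part to a fixed compact subset of the closed right half-plane. On that set, the invertibility of $\lambda J-A:H^1_0\to H^{-1}$ persists under small changes of the coefficients.

Now fix $x_0\in\Omega$. We claim that the pairs $(\phi(x_0),\nabla\phi(x_0))$, for solutions $\phi\in C^\infty(\overline\Omega)$ of $A\phi=0$, fill $\mathbf R^n\times\mathbf R^{nd}$. We use the duality argument of Lax [9] and Malgrange.

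If the claim is false, some non-zero distribution $\mu$, supported at $x_0$ and of order at most one, annihilates all these solutions. Extend the coefficients of $A$ smoothly to a connected neighbourhood $\Omega'$ of $\overline\Omega$, keeping $\Gamma$ invertible. Define a distribution $\nu$ by $\nu(f)=\mu(\phi_f)$, where $A\phi_f=f$ in $\Omega$ and $\phi_f=0$ on $\partial\Omega$. Then $\nu$ is supported in $\overline\Omega$. Moreover $A^*\nu=\mu$ in $\Omega'$, because $\phi-\phi_{A\phi}$ solves the homogeneous equation in $\Omega$ for every test function $\phi$ on $\Omega'$.

Away from $x_0$, $\nu$ is smooth and locally satisfies $|\Delta\nu|\le C(|\nu|+|\nabla\nu|)$. A vector function with this property that vanishes on an open set vanishes on the whole connected component [1]. Hence $\nu$ is supported at $x_0$. But then $A^*\nu$ is either zero or of order at least two. This contradiction proves the claim.

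We may therefore choose a finite-dimensional family of boundary values for which the map to $(\theta(x_0),\nabla\theta(x_0))$ is a submersion at the given state. Consequently, over any neighbourhood of that state in $\mathcal N$, these pairs cover a neighbourhood of their original value.

*Step 3: proof of (a) and (b).* Suppose that all states near a given one have short range correlations. By Eqs. (3) and (17), the conditions (7) at $x_0$ are polynomial in $\nabla\theta(x_0)$. By Step 2 they hold for an open set of values of this gradient, and hence identically. Since matrices of the form $p\otimes p$ span the symmetric matrices, Eq. (21) holds near $\theta(x_0)$.

Conversely, if Eq. (21) holds on $\Theta_0$, then every state with values in $\Theta_0$ satisfies Eq. (7), and so has short range correlations.

Constant states belong to $\mathcal N$, by Proposition 1(b), and the states with values in $\Theta_0$ form an open set. The last two paragraphs, with Step 1, therefore prove (a) and the density statement in (b). Openness holds because Eq. (7) is a closed condition.

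*Step 4: proof of (c).* Put $g=\Gamma_{\rm sym}$. Eq. (19) gives
$$\partial_kg_{jl}=c^m_{jl}\Gamma_{km},\qquad\partial_k\Gamma_{jl}=\partial_jg_{kl}+\partial_kg_{jl}-\partial_lg_{jk}.$$
The first equation determines the $c^m_{jl}$ from the 1-jet of $\Gamma$ at a point $\theta^0$. The two together give a linear differential equation for $\Gamma$ along each ray from $\theta^0$. This proves the first assertion.

Suppose now that $\Gamma$ is also symmetric. Then $\partial_k\Gamma_{jl}$ is totally symmetric, and equals $\partial_l\Gamma_{jk}=c^m_{jk}\Gamma_{ml}$. Thus $\partial_k\Gamma=M_k\Gamma$ with constant matrices $M_k$. These commute, by the equality of mixed derivatives.

A linear change of densities $q\mapsto Cq$ sends $\theta$ to $(C^T)^{-1}\theta$ and $\Gamma$ to $C\Gamma C^T$, and it preserves the form of Eq. (19). We use it to arrange that $\Gamma(\theta^0)=\mathbf 1$. The commuting matrices $M_k=\partial_k\Gamma(\theta^0)$ are then symmetric, and a further orthogonal change makes them all diagonal. By total symmetry, $(M_k)_{jl}=0$ unless $j=k=l$. Hence $\Gamma$ is diagonal, with $i$'th entry $\exp(\kappa_i(\theta_i-\theta_i^0))$ for some real $\kappa_i$. Returning to the original variables, and absorbing constants by rescaling, we obtain Eq. (20).

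Conversely, a law of the form (20) is diagonal, with entries $e^{\kappa_i\theta_i}$, in suitable variables. It satisfies Eq. (19) with $u_i=\int_0^{\theta_i}e^{\kappa_it}\,dt$, since its $i$'th entry is then $1+\kappa_iu_i$ (no summation). ∎

## 7. Concluding Remarks

For the diffusive systems of [13], the genericity of long range correlations holds with respect to both the transport law and the reservoirs. For a generic law there are no exceptional nonequilibrium states at all, and almost every pair of points is correlated. Propositions 1(a), 2 and 3 use only the interior equation (5). They therefore apply to any coupling to the reservoirs, and to any classical or quantum model whose limiting covariance satisfies that equation.

One case of the all-or-nothing law is not settled here. It is that of a smooth law which is neither reciprocal nor analytic and lies outside the residual set $\mathcal G$, with $n,d\ge2$. For such a law, Proposition 1 still decides whether the range is long, but we have not proved that long range correlations reach almost every pair of points. This case does not arise under the microscopic reversibility assumed in [14, 15], which yields reciprocity.
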